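\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\hA}{\widehat A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\fc}{\mathfrak c}
\newcommand{\one}{\mathbf 1}
\newcommand{\bxd}[1]{\{#1\}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Spec}{Spec}

\title[A dimension count and CSM classes]{A dimension count, and the
naturality of Chern-Schwartz-MacPherson classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that Aluffi's proCSM classes are well defined and
natural for arbitrary morphisms of varieties in characteristic zero; this
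includes MacPherson's theorem. Both facts come from one estimate: over the
boundary, the logarithmic covectors killed by a morphism form a set of
dimension smaller than that of the target. Weak factorization, the graph
construction and the local Euler obstruction are not used.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Deligne and Grothendieck conjectured that the total Chern class of a compact
nonsingular complex variety is the value, at the constant function $\one$, of
a natural transformation from constructible functions to homology. MacPherson
proved this in \cite{Mac} by means of the local Euler obstruction,
Chern-Mather classes and the graph construction. The resulting classes
correspond to earlier ones of M.-H.~Schwartz (\cite{BS}), and are known as
\emph{Chern-Schwartz-MacPherson} (CSM) classes.

Another proof goes through conic Lagrangian cycles (\cite{Sab}, \cite{Gin};
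see \cite{Ken} for Chow groups in characteristic zero). There the Euler
obstruction identifies constructible functions with such cycles, and one must
show that this identification respects push-forward. A third proof is due to
Aluffi \cite{Alu}, who also strengthened the statement. He introduced
\emph{proChow groups} $\hA_*X$, which are covariant for all morphisms, and
used logarithmic tangent bundles to attach a class $\bxd\varphi\in\hA_*X$ to
each constructible function $\varphi$ on $X$. His main theorem says that
$$f_*\bxd\varphi=\bxd{f_*\varphi}$$
for every morphism $f$, proper or not, of varieties over an algebraically
closed field of characteristic zero. To define the classes he uses the weak
factorization theorem \cite{AKMW} and formulas for Chern classes of blow-ups.
Naturality then takes a separate argument, which applies the graph
construction to the logarithmic differential and analyzes each component of
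the cycle at infinity.

Our purpose is to give a simpler proof of Aluffi's theorem in its full
generality, including the existence of the classes and the covariance of
constructible functions. We keep his definitions. We also keep his idea of
reducing naturality to the case of a proper smooth map, which is our
Lemma~\ref{key} (\cite[Lemma~5.3 and Claim~6.1]{Alu}).

The new ingredient is the proof of that lemma. Extend the map to a morphism
$g:X\to Y$ of compactifications with normal crossing boundaries. The error in
the desired formula is determined by a conic cycle of dimension $n=\dim Y$ in
the logarithmic cotangent bundle of $Y$. This cycle lies over the boundary,
and consists of covectors killed by the differential of $g$. But all such
covectors together form a set of dimension less than $n$ (Lemma~\ref{dim}),
so the cycle is zero. The estimate is linear algebra: an isotropic subspace
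of $k^{2n}$ has dimension at most $n$, and one of these dimensions is taken
up by the vector of multiplicities of $g$ along a boundary component.

Applied to the identity map, the lemma shows that the classes are independent
of the compactification, so factorization is not needed. Additivity follows
by deformation to the normal cone, with no formula for Chern classes of
blow-ups. Naturality is then an induction on dimension, and covariance is a
formal consequence of naturality. Apart from textbook material, we rely only
on Nagata's compactification theorem and resolution of singularities. No
result on CSM classes is assumed.

Several ideas are borrowed. Pushing forward the zero section of a cotangent
bundle, and using isotropy to bound the support of the result, is the basic
mechanism of the Lagrangian approach cited above; what we add is that the
logarithmic bound is strict along the boundary. The closest earlier work on
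this side is that of Maxim, Rodriguez, Wang and Wu
\cite[Theorem~1.1]{MRWW}. Building on \cite{Gin} and \cite{WZ}, they compute
MacPherson's classes from closures of Lagrangian cycles in the logarithmic
cotangent bundle. Like the short account in \cite{Alu2}, their paper takes
MacPherson's transformation as given. The degeneration in \S\ref{addsec} is
modeled on Verdier's specialization \cite{Ver} and on the double point
relation of \cite{LP}, and the computation in \S\ref{vansec} is the usual one
behind the Thom-Porteous formula. For the zero-dimensional part of the
classes, Jin, Sun and Yang \cite{JSY} have already dispensed with
factorization, by using motivic homotopy theory.

The theorem is false in positive characteristic. Aluffi's definition of the
classes, however, makes sense wherever resolution and factorization are
available. Our argument does not preserve this distinction, since it uses
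characteristic zero for the definition as well.

\section{proChow groups and good closures}

\subsection{}
The ground field $k$ is algebraically closed of characteristic zero. A
\emph{variety} is a reduced separated scheme of finite type over $k$; it need
not be irreducible or quasi-projective. Subvarieties are locally closed, and
points are closed points. Intersection theory is as in \cite{Ful}. In
particular, Chow groups have integer coefficients, and $\Pbb(N)$ is the
bundle of lines in a vector bundle $N$.

\subsection{}
An element $\alpha$ of the \emph{proChow group} $\hA_*X$ is a family of
classes $\alpha^i\in A_*X^i$, one for each morphism $i:X\to X^i$ to a
complete variety, such that $\alpha^{\pi\circ i}=\pi_*\alpha^i$ for every
morphism $\pi$ from $X^i$ to a complete variety. This is the same as the
inverse limit over compactifications of $X$ in \cite[Definition~2.2]{Alu}.
Indeed, compactifications exist by \cite{Nag}; by closing up graphs, every
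$i$ extends to one of them, and any two are dominated by a third.

A morphism $f:X\to Y$ acts by $(f_*\alpha)^j=\alpha^{j\circ f}$, making
$\hA_*$ a covariant functor. If $X$ is complete, then
$\alpha\mapsto\alpha^{\mathrm{id}}$ identifies $\hA_*X$ with $A_*X$. The
\emph{degree} $\int\alpha\in\mathbb Z$ is the push-forward of $\alpha$ to
$\Spec k$, so $\int f_*\alpha=\int\alpha$. Push-forwards along inclusions of
subvarieties will be omitted from the notation.

\subsection{}
A \emph{good closure} of a nonsingular irreducible variety $U$ is a complete
nonsingular variety $Y$ containing $U$ as a dense open set, such that
$Y\sm U$ is a (possibly empty) divisor with simple normal crossings (snc). We
use resolution of singularities in the following standard form.

\begin{prop}[Nagata, Hironaka]\label{res}
Let $U$ be nonsingular and irreducible, and let $i:U\to X^i$ be a morphism to
a complete variety. Then $i$ extends to a good closure $Y$ of $U$. Given a
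nonsingular irreducible closed subvariety $Z\subsetneq U$, one may choose $Y$
so that the closure $W$ of $Z$ is nonsingular and has normal crossings with
$Y\sm U$.
\end{prop}

The last condition means that $W$ and the components of $Y\sm U$ are locally
defined by subsets of one system of parameters. For the first assertion,
resolve the singularities and the boundary of a compactification to which $i$
extends (\cite{Hir}). The second is embedded resolution. Explicitly, the
principalization algorithm of \cite[\S4]{EV}, applied to the ideal of the
closure of $Z$, has nonsingular centers with normal crossings with the
boundary, and over $U$ its only center is $Z$. One stops just before this
center is blown up.

\section{Gluing local data}

Let $F(X)$ be the group of \emph{constructible functions} on $X$, that is,
integer combinations of characteristic functions $\one_Z$ of subvarieties. It
is generated by the $\one_U$ with $U$ nonsingular and irreducible.

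\begin{prop}\label{glue}
Suppose that each nonsingular irreducible variety $U$ carries a class
$\bxd U\in\hA_*U$, and that
\begin{equation}\label{add}
\bxd U=\bxd{U\sm Z}+\bxd Z
\end{equation}
for every nonsingular irreducible closed subvariety $Z\subsetneq U$. Then for
each variety $X$ there is a unique homomorphism $F(X)\to\hA_*X$ sending
$\one_U$ to $\bxd U$ for all nonsingular irreducible subvarieties
$U\subset X$.
\end{prop}

\begin{proof}
We must show that a relation $\sum n_\alpha\one_{U_\alpha}=0$ among the
generators implies $\sum n_\alpha\bxd{U_\alpha}=0$. Choose a nonempty
nonsingular irreducible open subset of $X$ which, for each $\alpha$, is
contained in $U_\alpha$ or disjoint from it. Remove it and repeat. By
noetherian induction we get a partition $X=Z_1\amalg\dots\amalg Z_r$ into
nonsingular irreducible subvarieties, numbered so that every
$Z_1\cup\dots\cup Z_j$ is closed, such that each $U_\alpha$ is a union of
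pieces. Removing the pieces of $U_\alpha$ in increasing order and using
\eqref{add} gives $\bxd{U_\alpha}=\sum_{Z_j\subset U_\alpha}\bxd{Z_j}$.
Therefore
$$\sum_\alpha n_\alpha\bxd{U_\alpha}
=\sum_j\Bigl(\sum_{\alpha:\,U_\alpha\supset Z_j}n_\alpha\Bigr)\bxd{Z_j}=0,$$
since the inner sum is the value of $\sum n_\alpha\one_{U_\alpha}$ on $Z_j$.
\end{proof}

\section{Construction of proCSM classes}

\subsection{}
For a good closure $X$ of $U$, with boundary $D=X\sm U$, put
$$\fc_U^X=c\bigl(\Omega^1_X(\log D)^\vee\bigr)\cap[X]\in A_*X.$$
The following lemma is proved in \S\ref{keypf}, independently of the rest of
the paper.

\begin{lemma}\label{key}
Let $f:U\to V$ be a proper, smooth, surjective morphism of nonsingular
irreducible varieties, which extends to a morphism $g:X\to Y$ of good
closures. For $y\in V$ write $U_y=f^{-1}(y)$. Then
$\chi_f=\int c(TU_y)\cap[U_y]$ does not depend on $y$, and
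$$g_*\fc_U^X=\chi_f\cdot\fc_V^Y.$$
\end{lemma}

\subsection{}
Let $U$ be nonsingular and irreducible. Given $i:U\to X^i$ with $X^i$
complete, extend it to $\bar\imath:X\to X^i$ on a good closure, and set
$$\bxd U^i=\bar\imath_*\fc_U^X.$$
This is independent of $X$. For if $X_1$ and $X_2$ are two choices,
Proposition~\ref{res} applied to $U\to X_1\times X_2$ gives a good closure
$X_3$ mapping to both. The two resulting maps $X_3\to X^i$ agree on $U$, so
they are equal. By Lemma~\ref{key} for $f=\mathrm{id}_U$, the class
$\fc_U^{X_3}$ pushes forward to $\fc_U^{X_1}$ and to $\fc_U^{X_2}$, as
required.

The classes $\bxd U^i$ are plainly compatible with push-forward, so they
define $\bxd U\in\hA_*U$. Moreover,
\begin{equation}\label{smooth}
f_*\bxd U=\chi_f\cdot\bxd V
\end{equation}
for every proper, smooth, surjective morphism $f:U\to V$ of nonsingular
irreducible varieties. To check this at an index $j:V\to X^j$, extend $j$ to
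a good closure $Y$ of $V$, extend $U\to Y$ to a good closure of $U$, and
apply Lemma~\ref{key}.

\subsection{}\label{addsec}
To prove \eqref{add} we need two familiar consequences of taking residues.

\begin{lemma}\label{residue}
Let $D$ be an snc divisor on a complete nonsingular irreducible variety $X$.
Let $H$ be a component of $D$, let $D'$ be the union of the other components,
and put $H^\circ=H\sm D'$. Then, in $A_*X$,
$$c\bigl(\Omega^1_X(\log D)^\vee\bigr)\cap[H]=\fc_{H^\circ}^H
\qquad\text{and}\qquad
\fc_{X\sm D'}^X=\fc_{X\sm D}^X+\fc_{H^\circ}^H.$$
\end{lemma}

\begin{proof}
The residue along $H$ gives exact sequences
\begin{gather*}
0\to\Omega^1_H(\log(D'\cap H))\to\Omega^1_X(\log D)|_H\to\cO_H\to0,\\
0\to\Omega^1_X(\log D')\to\Omega^1_X(\log D)\to\cO_H\to0
\end{gather*}
on $H$ and on $X$, respectively. The first sequence gives the first formula.
On $X$ we have $c(\cO_H)=(1-H)^{-1}$, so the second sequence gives
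$$c\bigl(\Omega^1_X(\log D')^\vee\bigr)
=c\bigl(\Omega^1_X(\log D)^\vee\bigr)\,(1+H).$$
Cap with $[X]$ and use the first formula.
\end{proof}

\begin{prop}\label{additive}
The classes $\bxd U$ satisfy \eqref{add}.
\end{prop}

\begin{proof}
Let $d$ be the codimension of $Z$ in $U$. Fix an index $i:U\to X^i$, choose
$Y$ and $W$ as in Proposition~\ref{res}, and put $E=Y\sm U$. If $d=1$, then
$E\cup W$ is an snc divisor, and Lemma~\ref{residue} gives
$\fc_U^Y=\fc_{U\sm Z}^Y+\fc_Z^W$. Pushing forward to $X^i$ proves \eqref{add}
for divisors.

For general $d$, let $M$ be the blow-up of $Y\times\Pbb^1$ along
$W\times\{0\}$, with projection $\rho:M\to Y$, and let $N$ be the normal
bundle of $W$ in $Y$. The fiber $M_\infty$ of $M\to\Pbb^1$ over $\infty$ is a
copy of $Y$. The fiber over $0$ is the sum of the blow-up $\widetilde Y$ of
$Y$ along $W$ and of $\Pbb(N\oplus1)$, which meet along $\Pbb(N)$
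(\cite[\S5.1]{Ful}). Hence
\begin{equation}\label{fibers}
[M_\infty]=[\widetilde Y]+[\Pbb(N\oplus1)]\quad\text{in }A_*M.
\end{equation}

The center of the blow-up is contained in the snc divisor
$(E\times\Pbb^1)\cup(Y\times\{0,\infty\})$ and has normal crossings with it.
So the reduced inverse image $\Delta\subset M$ of this divisor is snc. Its
components are the three divisors in \eqref{fibers} and the components of
$\rho^{-1}(E)$. Deleting from each of the three divisors the other components
of $\Delta$ leaves, respectively,
$$U,\qquad U\sm Z,\qquad\text{and the total space of }N_Z=N|_Z.$$
Cap \eqref{fibers} with $c(\Omega^1_M(\log\Delta)^\vee)$, use the first
formula of Lemma~\ref{residue}, and push forward along $M\to Y\to X^i$. We
obtain
$$\bxd U^i=\bigl(\bxd{U\sm Z}+\rho_*\bxd{N_Z}\bigr)^i,$$
where $\rho$ now denotes the bundle projection to $Z$. Finally, the divisor
case and \eqref{smooth} give
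$$\rho_*\bxd{N_Z}=\rho_*\bxd{\Pbb(N_Z\oplus1)}-\rho_*\bxd{\Pbb(N_Z)}
=(d+1)\bxd Z-d\bxd Z=\bxd Z,$$
which completes the proof.
\end{proof}

\subsection{}\label{norm}
Propositions~\ref{glue} and~\ref{additive} justify the following definition,
which is that of \cite[\S4]{Alu}.

\begin{defin}
The \emph{proCSM class} $\bxd\varphi\in\hA_*X$ of $\varphi\in F(X)$ is its
image under the homomorphism of Proposition~\ref{glue}. For an arbitrary
variety $X$ we write $\bxd X=\bxd{\one_X}$.
\end{defin}

By construction, $\bxd{\one_Z}$ is the push-forward of $\bxd Z$ for every
subvariety $Z\subset X$. If $X$ is complete and nonsingular, each of its
components is its own good closure, so
\begin{equation}\label{normal}
\bxd X=c(TX)\cap[X].
\end{equation}
Over $\mathbb C$, it follows that $\int\bxd X$ is the topological Euler
characteristic of $X$ with compact supports, for every variety $X$. Indeed,
both invariants are additive, and they agree on complete nonsingular
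varieties by the Poincar\'e-Hopf theorem. Good closures and induction on
dimension give the general case.

\section{Naturality of $F\to\hA_*$}

\subsection{}
For a morphism $f:X\to Y$ and $\varphi\in F(X)$, define a function on $Y$ by
$$(f_*\varphi)(y)=\int\bxd{\varphi\cdot\one_{f^{-1}(y)}}.$$
Thus $f_*$ is linear and $(f_*\one_Z)(y)=\int\bxd{Z\cap f^{-1}(y)}$. This is
the push-forward of \cite{Alu}, and by \S\ref{norm} it is the usual one over
$\mathbb C$. We can now prove Theorems~5.1 and~5.2 of \cite{Alu}.

\begin{theorem}\label{main}
Let $f:X\to Y$ and $g:Y\to Z$ be arbitrary morphisms of varieties over an
algebraically closed field of characteristic zero, and let $\varphi\in F(X)$.
\begin{itemize}
\item \emph{(Naturality)} The function $f_*\varphi$ is constructible, and
$\bxd{f_*\varphi}=f_*\bxd\varphi$.
\item \emph{(Covariance)} We have $(g\circ f)_*\varphi=g_*f_*\varphi$ and
$\mathrm{id}_*\varphi=\varphi$.
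\end{itemize}
Thus $F$ is a covariant functor, and $\varphi\mapsto\bxd\varphi$ is a natural
transformation $F\to\hA_*$.
\end{theorem}

\begin{proof}
By linearity and restriction to subvarieties, naturality reduces to the
following assertion about an arbitrary morphism $f:X\to Y$:
\begin{equation}\tag{$*$}
f_*\one_X\text{ is constructible, and }\bxd{f_*\one_X}=f_*\bxd X.
\end{equation}
We use induction on $\dim X$, starting with the empty variety. Both
$f_*\one_X$ and $f_*\bxd X$ are additive over partitions of $X$ into
subvarieties, so we may assume that $X$ is nonsingular and irreducible. By
additivity and induction, $(*)$ holds for $f$ if and only if it holds for the
restriction of $f$ to a given dense open subset. We use this twice, first to
enlarge $X$ and then to shrink it.

Embed $Y$ as an open subset of a complete variety $\overline Y$, and extend
$f$ to $\overline f:\overline X\to\overline Y$ on a good closure of $X$.
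Replacing $X$ by $\overline f{}^{-1}(Y)$, we may assume that $f$ is proper.
By generic smoothness (\cite[III.10.7]{Har}), the closed subvariety $f(X)$
has a nonsingular dense open subset $V$ such that $f^{-1}(V)\to V$ is smooth.
Replacing $X$ by $f^{-1}(V)$, we may assume that $X\to V$ is proper, smooth
and surjective. Now $f_*\one_X=\chi_f\one_V$ by \eqref{normal} applied to the
fibers, and $f_*\bxd X=\chi_f\bxd V$ by \eqref{smooth}. This proves $(*)$.

For covariance, fix $z\in Z$ and put
$\psi=\varphi\cdot\one_{(g\circ f)^{-1}(z)}$. The definition gives
$f_*\psi=(f_*\varphi)\cdot\one_{g^{-1}(z)}$, so by naturality
$$(g_*f_*\varphi)(z)=\int\bxd{f_*\psi}=\int f_*\bxd\psi=\int\bxd\psi
=((g\circ f)_*\varphi)(z).$$
The identity acts trivially because the class of a point has degree $1$.
\end{proof}

\subsection{}
For complete varieties, Theorem~\ref{main} and \eqref{normal} are
MacPherson's theorem with values in Chow groups. Uniqueness follows as usual.
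A natural transformation $F\to\hA_*$ is determined by its values on complete
varieties $X$, by the definition of $\hA_*$. By induction on the dimension of
the support, $F(X)$ is then generated by the push-forwards of the functions
$\one_{\widetilde Z}$, where $\widetilde Z$ is a resolution of a closed
irreducible subvariety of $X$. On these the transformation is determined by
\eqref{normal}.

\section{Proof of Lemma~\ref{key}}\label{keypf}

\subsection{}
With notation as in the lemma, put $D=X\sm U$, $E=Y\sm V$, and
$$\cA=\Omega^1_Y(\log E),\qquad\cB=\Omega^1_X(\log D).$$
These bundles have ranks $n=\dim Y$ and $m=\dim X$. The inclusion of $U$ in
$g^{-1}(V)$ is proper, since $f$ is, and it has dense image. Hence
$U=g^{-1}(V)$, and $D=g^{-1}(E)$ as sets. If $n=0$, then $U=X$ and the lemma
is a tautology, so assume $n\geq1$. Pull-back of logarithmic forms gives a
bundle map
$$dg:g^*\cA\to\cB,$$
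which is injective on the fiber at each point of $U$ because $f$ is smooth.

Let $\gamma_j$ be the term of degree $j$ in
$c(\cB^\vee)\,c(g^*\cA^\vee)^{-1}$. By the projection formula,
$$g_*\fc_U^X=c(\cA^\vee)\cap\sum_{j\geq0}g_*(\gamma_j\cap[X]).$$
The $j$-th summand lies in $A_{m-j}Y$, so it vanishes for $j<m-n$. For
$j=m-n$ it equals $\chi[Y]$ for some integer $\chi$. On $U$, the class
$\gamma_{m-n}$ is the top Chern class of the relative tangent bundle of $f$.
Restricting to $V$ and then specializing to a point $y\in V$
(\cite[Proposition~10.1]{Ful}) gives $\chi=\int c(TU_y)\cap[U_y]$. In
particular this degree is independent of $y$. It remains to prove:

\begin{claim}\label{vanish}
$g_*(\gamma_j\cap[X])=0$ for $j>m-n$.
\end{claim}

\subsection{}
Identify bundles with their total spaces, and consider the closed set
$$C=\{(x,\xi)\ :\ x\in D,\ \xi\in\cA_{g(x)},\
dg_x(\xi)=0\text{ in }\cB_x\}\subset g^*\cA.$$
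Its image $\Lambda\subset\cA$ is closed, since $g$ is proper, and is stable
under scalar multiplication.

\begin{lemma}\label{dim}
$\dim\Lambda\leq n-1$.
\end{lemma}

\begin{proof}
Partition $C$ into finitely many nonsingular irreducible subvarieties $S$,
such that each component of $D$ either contains the image of $S$ in $X$ or is
disjoint from it. In characteristic zero it is enough to show that the
differential of $S\to\cA$ has rank at most $n-1$ at every point
(\cite[III.10.6]{Har}). Fix $(x,\xi)\in S$; we work near this point.

Choose local parameters $t_1,\dots,t_n$ at $g(x)$ such that $E$ has equation
$t_1\cdots t_s=0$. Here $s\geq1$, as $g(x)\in E$. Put $y_i=t_i$ for $i\leq s$
and $y_i=1+t_i$ for $i>s$. The forms $dy_i/y_i$ are a local basis of $\cA$,
and writing a covector as $\sum a_i\,dy_i/y_i$ defines fiber coordinates
$a_1,\dots,a_n$.

Let $x_1,\dots,x_r$ be local equations of the components of $D$ through $x$.
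By the choice of the partition, $S$ maps into the nonsingular subvariety
$X_0=\{x_1=\dots=x_r=0\}$. Each $y_i\circ g$ is invertible off $D$, so
$$y_i\circ g=u_i\,x_1^{e_{i1}}\cdots x_r^{e_{ir}}$$
with $u_i$ a unit and integers $e_{ij}\geq0$. For $i>s$ all the $e_{ij}$ are
zero, while for each $i\leq s$ at least one is positive. Therefore, on $S$,
\begin{equation}\label{onS}
y_i=0\quad(i\leq s),\qquad y_i=u_i\quad(i>s).
\end{equation}

Now
$$dg\Bigl(\sum_ia_i\frac{dy_i}{y_i}\Bigr)
=\sum_j\Bigl(\sum_ie_{ij}a_i\Bigr)\frac{dx_j}{x_j}
+\sum_ia_i\frac{du_i}{u_i}.$$
The bundle $\cB|_{X_0}$ is the direct sum of $\Omega^1_{X_0}$ and the trivial
bundle with basis $dx_1/x_1,\dots,dx_r/x_r$, and a regular form on $X$ maps
to its restriction in the first summand. Both components of the displayed
covector thus vanish at each point of $S$. Pulling back from $X_0$, we get
identities of functions and of $1$-forms on $S$:
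$$\sum_ie_{ij}a_i=0\quad(1\leq j\leq r),\qquad
\sum_ia_i\frac{du_i}{u_i}=0.$$
Their exterior derivatives are
\begin{equation}\label{iso}
\sum_ie_{ij}\,da_i=0\quad(1\leq j\leq r),\qquad
\sum_ida_i\wedge\frac{du_i}{u_i}=0.
\end{equation}

Give $k^n\oplus k^n$ the standard symplectic form
$\langle(\alpha,\beta),(\alpha',\beta')\rangle
=\alpha\cdot\beta'-\alpha'\cdot\beta$, and let $L$ be the image of
$$\Bigl(da_1,\dots,da_n;\ \frac{du_1}{u_1},\dots,\frac{du_n}{u_n}\Bigr):
T_{(x,\xi)}S\longrightarrow k^n\oplus k^n.$$
Choose $j$ with $e_{1j}>0$, and let $e=(e_{1j},\dots,e_{nj})\in k^n$. This
vector is nonzero because $k$ has characteristic zero. By \eqref{iso}, $L$ is
isotropic and orthogonal to $(0,e)$. Hence $L'=L+k\,(0,e)$ is isotropic, and
$\dim L'\leq n$.

Let $\tau$ be the projection of $k^n\oplus k^n$ that forgets
$\beta_1,\dots,\beta_s$. By \eqref{onS}, the rank of the differential of
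$S\to\cA$ at $(x,\xi)$ is $\dim\tau(L)$. Since $e_{ij}=0$ for $i>s$, the map
$\tau$ kills the nonzero vector $(0,e)\in L'$. Thus
$\dim\tau(L)=\dim\tau(L')\leq n-1$.
\end{proof}

\subsection{}\label{vansec}
The estimate gives the required vanishing.

\begin{proof}[Proof of Claim~\ref{vanish}]
Let $p:P=\Pbb(\cA)\to Y$ and $q:Q=\Pbb(g^*\cA)\to X$ be the projective
bundles, and let $G:Q\to P$ be the map induced by $g$. Write $h$ for
$c_1(\cO(1))$ on either one. The composite
$$\cO(-1)\hookrightarrow q^*g^*\cA\xrightarrow{\ dg\ }q^*\cB$$
is a section of the rank $m$ bundle $q^*\cB\otimes\cO(1)$. Let $K\subset Q$
be its zero set. As $dg$ is injective at points of $U$, the set $K$ lies over
$D$. So $G(K)$ is the projectivization of $\Lambda$, and by Lemma~\ref{dim}
it has dimension at most $n-2$ (it is empty if $n=1$).

Since $\dim Q=m+n-1$, the class
$$\kappa=c_m\bigl(q^*\cB\otimes\cO(1)\bigr)\cap[Q]
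=\sum_{l=0}^m c_l(q^*\cB)\,h^{m-l}\cap[Q]$$
has dimension $n-1$. It restricts to zero on $Q\sm K$, where the bundle has a
nowhere vanishing section, so it comes from $A_{n-1}K$
(\cite[Proposition~1.8]{Ful}). Hence $G_*\kappa$ comes from
$A_{n-1}G(K)=0$. That is, $G_*\kappa=0$.

By the definition of Segre classes (\cite[\S\S3.1--3.2]{Ful}), we have
$q_*(h^{n-1+t}\cap[Q])=s_t(g^*\cA)\cap[X]$, where $s(g^*\cA)=c(g^*\cA)^{-1}$
and $s_t=0$ for $t<0$. Write $j=m-n+1+i$, with $i\geq0$. Then
$$q_*(h^i\cap\kappa)=\sum_lc_l(\cB)\,s_{j-l}(g^*\cA)\cap[X]
=(-1)^j\gamma_j\cap[X].$$
Since $g\circ q=p\circ G$, the projection formula gives
$$(-1)^jg_*(\gamma_j\cap[X])=p_*(h^i\cap G_*\kappa)=0.$$
This proves the claim, and with it Lemma~\ref{key}.
\end{proof}

\subsection{}
The estimate shows what goes wrong in characteristic $p>0$. The
Artin-Schreier cover of the affine line is a counterexample to
Lemma~\ref{key}, as observed by Sch\"urmann (see \cite[\S5.2]{Alu}). At
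infinity it is given by $y=x^p/(1-x^{p-1})$, so the vector $e$ is zero in
$k$. The covector $dy/y$ is killed at $x=0$, and $\Lambda$ is the whole fiber
of $\cA$ at infinity, of dimension $n=1$.

\begin{thebibliography}{MRWW}

\bibitem[AKMW]{AKMW}
D.~Abramovich, K.~Karu, K.~Matsuki and J.~W{\l}odarczyk,
\emph{Torification and factorization of birational maps},
J. Amer. Math. Soc. \textbf{15} (2002), 531--572.

\bibitem[Al1]{Alu}
P.~Aluffi, \emph{Limits of Chow groups, and a new construction of
Chern-Schwartz-MacPherson classes}, Pure Appl. Math. Q. \textbf{2} (2006),
915--941; arXiv:math/0507029.

\bibitem[Al2]{Alu2}
P.~Aluffi, \emph{Classes de Chern des vari\'et\'es singuli\`eres,
revisit\'ees}, C. R. Math. Acad. Sci. Paris \textbf{342} (2006), 405--410;
arXiv:math/0601453.

\bibitem[BS]{BS}
J.-P.~Brasselet and M.-H.~Schwartz, \emph{Sur les classes de Chern d'un
ensemble analytique complexe}, Ast\'erisque \textbf{82--83} (1981), 93--147.

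\bibitem[EV]{EV}
S.~Encinas and O.~Villamayor, \emph{A new proof of desingularization over
fields of characteristic zero}, Rev. Mat. Iberoamericana \textbf{19} (2003),
339--353; section numbers as in arXiv:math/0101208.

\bibitem[Fu]{Ful}
W.~Fulton, \emph{Intersection theory}, Springer, 1984.

\bibitem[Gi]{Gin}
V.~Ginsburg, \emph{Characteristic varieties and vanishing cycles},
Invent. Math. \textbf{84} (1986), 327--402.

\bibitem[Ha]{Har}
R.~Hartshorne, \emph{Algebraic geometry}, Springer, 1977.

\bibitem[Hi]{Hir}
H.~Hironaka, \emph{Resolution of singularities of an algebraic variety over a
field of characteristic zero, I, II}, Ann. of Math. \textbf{79} (1964),
109--326.

\bibitem[JSY]{JSY}
F.~Jin, P.~Sun and E.~Yang, \emph{The limit and boundary characteristic
classes in Borel-Moore motivic homology}, arXiv:2208.11989.

\bibitem[Ke]{Ken}
G.~Kennedy, \emph{MacPherson's Chern classes of singular algebraic
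varieties}, Comm. Algebra \textbf{18} (1990), 2821--2839.

\bibitem[LP]{LP}
M.~Levine and R.~Pandharipande, \emph{Algebraic cobordism revisited},
Invent. Math. \textbf{176} (2009), 63--130.

\bibitem[Ma]{Mac}
R.~MacPherson, \emph{Chern classes for singular algebraic varieties},
Ann. of Math. \textbf{100} (1974), 423--432.

\bibitem[MRWW]{MRWW}
L.~Maxim, J.~I.~Rodriguez, B.~Wang and L.~Wu, \emph{Logarithmic cotangent
bundles, Chern-Mather classes, and the Huh-Sturmfels involution conjecture},
arXiv:2202.00554.

\bibitem[Na]{Nag}
M.~Nagata, \emph{Imbedding of an abstract variety in a complete variety},
J. Math. Kyoto Univ. \textbf{2} (1962), 1--10.

\bibitem[Sa]{Sab}
C.~Sabbah, \emph{Quelques remarques sur la g\'eom\'etrie des espaces
conormaux}, Ast\'erisque \textbf{130} (1985), 161--192.

\bibitem[Ve]{Ver}
J.-L.~Verdier, \emph{Sp\'ecialisation des classes de Chern},
Ast\'erisque \textbf{82--83} (1981), 149--159.

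\bibitem[WZ]{WZ}
L.~Wu and P.~Zhou, \emph{Log $\mathcal D$-modules and index theorems},
Forum Math. Sigma \textbf{9} (2021), e3.

\end{thebibliography}

\end{document}
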